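\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\def\eps{\varepsilon}

\title{Small Salem numbers of large degree are not short}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Salem number below $1.246$, of degree $d$ and shortness $\ell$, satisfies $d\le\exp(C(\log\ell)^{12})$ with an effective absolute constant $C$.
Hence Lehmer's Conjecture holds for the Salem numbers of shortness at most $\exp((\log d)^{1/13})$, and all but finitely many of them exceed Lehmer's number.
The main tool is a structure theorem for the exponents of a Salem polynomial.
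\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\tau>1$ be a real algebraic integer whose other conjugates lie in the closed unit disc.
It is a \emph{Pisot number} if they all lie in the open disc, and a \emph{Salem number} otherwise.
As in McKee and Smyth \cite{MS}, a \emph{Salem polynomial} for a Salem number $\tau$ is a product of its minimal polynomial with any number of cyclotomic polynomials.
The \emph{length} of $\sum s_az^a$ is $\sum|s_a|$, and its \emph{exponents} are the $a$ with $s_a\ne0$.
The \emph{shortness} of $\tau$ is the least length of a Salem polynomial for $\tau$.

For Salem numbers, Lehmer's Conjecture asserts that they are bounded away from $1$.
Its strong form asserts that the least of them is Lehmer's number $\lambda_0=1.17628\dots$; see the survey \cite{Smyth2015}.
For $\tau$ of degree $d$, Dobrowolski \cite{Dob79} proved that $\log\tau\gg(\log\log d/\log d)^3$.
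He also gave a lower bound in terms of the number $k$ of terms of a Salem polynomial \cite{Dob06}, and a preprint of Chen (see \cite[Section 1.5]{Rubin}) improves this to $\log\tau\gg k^{-3}$.
All these bounds tend to $0$.

More is known when the shortness is fixed.
Building on \cite{EM}, McKee and Smyth \cite{MS} found all Salem numbers of shortness $5$, and all those of shortness $6$ that are at least $1.01$.
T.~A.~Salem and Rubin (see \cite[Theorem 1.1 and Section 1.5]{Rubin}) showed that for each $\ell$, and each $B$ below the smallest Pisot number $\theta_0=1.32471\dots$, only finitely many Salem numbers $\tau\le B$ have shortness at most $\ell$.
The argument in \cite{Rubin} is by compactness, and supplies no rate at which $\ell$ may grow.

\subsection{The degree of a small Salem number}
Our main result is effective, and treats all shortnesses at once.

\begin{theorem}\label{T-degree}
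Let $1<B<2\cos(2\pi/7)=1.24697\dots$.
There is an effectively computable $C=C(B)$ such that every Salem number $\tau\le B$ of degree $d$ and shortness $\ell$ satisfies
\[
d\le\exp\bigl(C(\log\ell)^{12}\bigr).
\]
\end{theorem}

The Salem numbers of bounded size and bounded degree can be listed.
So for each shortness all possible counterexamples to the strong form of Lehmer's Conjecture lie in a computable finite set.
The same holds when the shortness grows faster than any power of $\log d$.

\begin{corollary}\label{C-Lehmer}
Consider the Salem numbers whose degree $d$ and shortness $\ell$ satisfy $\ell\le\exp((\log d)^{1/13})$.
Those below $1.246$ lie in a computable finite set.
In particular this class of Salem numbers has a least element.
\end{corollary}

\subsection{The exponents of a Salem polynomial}
Theorem \ref{T-degree} rests on the following result, in which $B$ is unrestricted.
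For a finite set $\Lambda\subset\Z$, write $\Lambda[K]$ for the set of sums $\sum_{\lambda\in\Lambda}c_\lambda\lambda$ with $c_\lambda\in\Z$ and $\sum|c_\lambda|\le K$.

\begin{theorem}\label{T-exponents}
For each $B>1$ there is an effectively computable $C=C(B)$ with the following property.
Let $S$ be a Salem polynomial of length at most $\ell$ for a Salem number $\tau\le B$.
Then there are a set $\Lambda\subset\Z$ and positive integers $Q$, $K$, with
\[
|\Lambda|\le C(\log\ell)^6,\qquad\log K\le C(\log\ell)^6,
\]
such that $\Lambda[K]$ contains $Q$, and contains $Qa$ for every exponent $a$ of $S$.
\end{theorem}

Thus a few generators account for all the exponents.
One consequence is that a Salem polynomial of large degree always comes from a polynomial in two variables.
Here $M$ denotes Mahler measure.

\begin{corollary}\label{C-lift}
Let $S$ and $\tau$ be as in Theorem \ref{T-exponents}.
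If $\tau$ has degree greater than $\exp(C'(\log\ell)^{12})$, for a suitable $C'=C'(B)$, then $S(z)=G(z,1)$ for some $G\in\Z[z_1,z_2]$ of the same length as $S$, such that $|M(G)-\tau|\le1/\ell$ and some irreducible factor of $G$ has a two-dimensional Newton polygon.
\end{corollary}

\subsection{The method}
In two variables, each primitive lattice vector is parallel to an edge, possibly of length zero, of the Newton polygon.
The polynomial on that edge forces the corresponding Fourier coefficient of $2\log|G|$ to lie within $M(G)-1/M(G)$ of an integer.
On the other hand, the zero $1/\tau$ of $S$ makes a run of these coefficients close, modulo $1$, to a geometric progression of ratio $\tau$ that starts near $0$.
Some term of such a progression is at distance at least $1/(\tau+1)$ from $\Z$.
This leads to $(\tau-1/\tau)(\tau+1)\ge1$, which is the condition $\tau\ge2\cos(2\pi/7)$.

Several ingredients have classical models.
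Lemma \ref{L-near} uses the coefficients of a bounded analytic function as Smyth \cite{Smyth71} does.
The determinant in Proposition \ref{P-blocks} is a finite version of the rationality arguments of Pisot, Salem and Cantor \cite{Salem,Cantor}.
The comparison of one and two variables goes back to Boyd and Lawton \cite{Boyd,Lawton}.
Theorem \ref{T-exponents} is in the spirit of Chang's theorem on large spectra \cite{Chang}.

\section{Preliminary results}\label{S-prelims}

Throughout, $B$ is fixed, $\ell$ is an integer that is large in terms of $B$, and $L=\log\ell$.
Implied constants depend only on $B$, and $o(1)$ refers to $\ell\to\infty$; all these estimates are effective.
We put $e(x)=e^{2\pi ix}$, and write $\|x\|$ for the distance from $x$ to $\Z$.
Circles centred at $0$ carry normalised arc length, and $\|\cdot\|_p$ is the $L^p$ norm on the unit circle $\T$ unless another circle is specified.
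The coefficient of $z^m$ in a power series $x$ is $x_m$.

Call a complex polynomial \emph{$\ell$-short} if it has at most $\ell$ terms and its length lies in $[1,\ell]$.
If $P\in\Z[z]$ has length at most $\ell$ and $P(0)\ne0$, then $P(rz)$ is $\ell$-short for $0<r\le1$.

\begin{lemma}\label{L-Nazarov}
If $P$ is $\ell$-short and $x>0$, then $|P|\le e^{-x}$ on a subset of $\T$ of measure at most $14e^{-x/\ell}$.
Hence $\|\log|P|\|_4\ll\ell$.
If $P_0$ is also $\ell$-short and $|P-P_0|\le\ell e^{-\ell^3}$ on $\T$, then $\|\log|P/P_0|\|_2\ll\ell e^{-\ell/4}$.
\end{lemma}

\begin{proof}
By Nazarov's inequality \cite[Theorem 1.4]{Nazarov}, a polynomial $P$ with $k$ terms has length at most $(14/\mu)^{k-1}\sup_A|P|$ whenever $A\subset\T$ has measure $\mu>0$.
This gives the first statement, and the second follows because $|P|\le\ell$.
For the third, estimate directly where $|P|\ge e^{-\ell^2}$, and use H\"older's inequality elsewhere.
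\end{proof}

\begin{lemma}\label{L-flow}
Let $P=\sum p_az^a$ be $\ell$-short, and suppose that $\|a\beta\|\le\delta$ for each exponent $a$, where $0<\delta\le1/4$.
Let $j(a)$ be the integer nearest to $a\beta$, and put
\[
P^{[t]}(z)=\sum p_a\,e\bigl(t(a\beta-j(a))\bigr)z^a,
\]
so that $P^{[1]}(z)=P(e(\beta)z)$.
Then $\|\log|P^{[t]}/P|\|_2\ll\ell\delta^{1/8}$ for $0\le t\le1$.
\end{lemma}

\begin{proof}
Take $z\in\T$ with $P(z)\ne0$.
By a theorem of P\'olya \cite[Part III, No.~206.2]{PS}, the exponential sum $t\mapsto P^{[t]}(z)$ has at most $2\delta W+\ell$ zeros in any vertical strip of width $W$.
Let $Z(z)$ be its number of zeros with $0\le\operatorname{Re}t<1$.
Since $P^{[t+1]}(z)=P^{[t]}(e(\beta)z)$, we have $\sum_{0\le i<W}Z(e(i\beta)z)\le2\delta W+\ell$.
Integrating and letting $W\to\infty$ shows that $Z$ has mean at most $2\delta$.

Put $R=\lfloor\delta^{-1/2}\rfloor$.
For $z$ outside a set of measure $4R\delta$, there is therefore no zero with $|t|<R$.
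Then $\log(e^{2\pi}\ell/|P^{[t]}(z)|)$ is positive and harmonic in $|t|<R$, and Harnack's inequality gives
\[
\bigl|\log|P^{[t]}(z)/P(z)|\bigr|\ll R^{-1}\log(e^{2\pi}\ell/|P(z)|)\qquad(0\le t\le1).
\]
By Lemma \ref{L-Nazarov}, these $z$ contribute $O(\ell/R)$ to the norm, and the others contribute $O(\ell(R\delta)^{1/4})$.
\end{proof}

We also need the following inequality of Calder\'on, in its form for the Hardy spaces of the disc.

\begin{lemma}[\cite{Calderon,AC}]\label{L-Calderon}
If $u,v\in H^2$, then $\int_0^zuv'$ lies in $H^1$, with norm $O(\|u\|_2\|v\|_2)$.
\end{lemma}

The next lemma is the source of the constant in Theorem \ref{T-degree}.

\begin{lemma}\label{L-near}
Let $F\in\Z[w]$ be nonzero, and let $\Omega$ be an outer function with $|F|\le|\Omega|$ almost everywhere on $\T$ and $0<\omega=\Omega(0)<2$.
Suppose that, for some $k\ge1$,
\[
\log(\Omega/\omega)\equiv\log\Phi+\xi w^k+H\pmod{w^{k+1}},
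\]
where $\Phi\in1+w\Z[[w]]$, $\xi\in\R$, and $H\in H^1$ has $H(0)=0$ and $\|H\|_1\le\eta\le1$.
Then $\|\xi\|\le\omega-1/\omega+O(\sqrt\eta)$.
\end{lemma}

\begin{proof}
We may assume that $F(0)>0$.
Then $F(0)\le\omega$, so $F(0)=1$ and $\omega\ge1$.
We may also assume that $\xi\notin\Z$.
Then
\[
(F/\Phi)(1-\xi w^k)=1+cw^i+\cdots\quad\text{with $c\ne0$ and $1\le i\le k$},
\]
where $c$ is congruent to $0$ or $-\xi$ modulo $1$.
So $|c|\ge\|\xi\|$.

Let $v$ be the outer function with $|v|=\min(1,|e^{-H}|)$ on $\T$ and $v_0>0$.
Then $v_0\ge e^{-\eta}$, so $|v_i|^2\le1-v_0^2\le2\eta$.
The function $\psi=ve^HF/\Omega$ is a polynomial times an outer function and has $|\psi|\le1$ on $\T$, so it is bounded by $1$ in the disc.
Its coefficients thus satisfy Wiener's inequality $|\psi_i|\le1-|\psi_0|^2$.
As $\psi_0=v_0/\omega$ and $\psi_i=(v_i+v_0c)/\omega$, we get $|c|\le\omega-1/\omega+O(\sqrt\eta)$.
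\end{proof}

For a power series $x$ without constant term, put $\tilde x_m=\sum_{l\mid m}\mu(l)x_{m/l}/l$, where $\mu$ is the M\"obius function.
Then $x_m=\sum_{l\mid m}\tilde x_{m/l}/l$, or equivalently
\[
x=-\sum_{m\ge1}\tilde x_m\log(1-z^m).
\]
Hence $e^x\in\Z[[z]]$ if and only if all the $\tilde x_m$ are integers.
On the first $n$ coefficients, the map $x\mapsto\tilde x$ and its inverse have norm at most $1+\log n$, both for the Euclidean norm and for the maximum norm.

From now on $S=\sum s_az^a$ is a Salem polynomial of length at most $\ell$ for $\tau\le B$, with its sign chosen so that $S(0)=1$.
Put
\[
E(z)=S(z)/(1-\tau z),\qquad f=\log E,\qquad f(0)=0.
\]
The polynomial $E$ has no zeros in the open unit disc, so $f\in H^2$.

\begin{lemma}\label{L-crude}
We have $\|f\|_2\ll\ell$ and $\tau-1\gg\ell^{-3}$.
\end{lemma}

\begin{proof}
The first bound follows from $\|f\|_2=\sqrt2\,\|\log|E|\|_2$ and Lemma \ref{L-Nazarov}.
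For the second, suppose that $\eps=\log\tau$ is small.
Since $f=\log S+\sum\tau^mz^m/m$, we have $\tilde f_m\equiv m^{-1}\sum_{l\mid m}\mu(l)\tau^{m/l}\pmod1$.
For $m\ge2/\eps$, consecutive values of $\tau^m/m$ have ratio between $e^{\eps/2}$ and $e^\eps$.
So there are $\gg1/\eps$ integers $m$ with $2/\eps\le m\ll\eps^{-1}\log(1/\eps)$ and $\tau^m/m\in[1/3,2/3]$.
For these, the divisor bound shows that the terms with $l>1$ contribute $O(m^{-1/3})$, so $|\tilde f_m|\ge1/4$.
Hence $1/\eps\ll\ell^2\log^2(1/\eps)$.
\end{proof}

Replacing $\ell$ by $\ell^4$ changes only the constants in our theorems.
We may therefore assume from now on that
\begin{equation}\label{E-standing}
\tau\ge1+1/\ell,\quad\text{and hence}\quad|E(z)|\le\ell^2\ \text{ for }|z|\le1.
\end{equation}

\section{Proof of Theorem \ref{T-degree}}\label{S-degree}

In this section we assume Theorem \ref{T-exponents}, which is proved in Section \ref{S-exponents}.

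\subsection{A second variable}
Put $\delta=\ell^{-1000}$ and $\vartheta=\ell^{-100}$, and take $\Lambda$, $Q$, $K$ from Theorem \ref{T-exponents}.
By the pigeonhole principle, the $\beta\in\R/\Z$ with $\|\lambda\beta\|\le\delta/K$ for all $\lambda\in\Lambda$ have measure at least $(\delta/K)^{|\Lambda|}$.
The map $\beta\mapsto Q\beta$ preserves measure.
So the $\beta$ satisfying
\begin{equation}\label{E-beta}
\|\beta\|\le\delta,\qquad\|a\beta\|\le\delta\ \text{ for every exponent $a$ of $S$}
\end{equation}
have measure at least $\exp(-C_1L^{12})$, for some $C_1=C_1(B)$.
We can therefore fix a solution $\beta=1/N$ of \eqref{E-beta}, with $N$ real and $\ell^{1000}\le N\le2\exp(C_1L^{12})$.

Suppose that the degree $d$ of $\tau$ exceeds $\exp(CL^{12})$, where $C$ is large.
Increase $\ell$ to the largest integer for which $2\exp(C_1L^{12})<d$, and choose $\beta$ for this $\ell$.
Then $\ell$ is as large as we please, and
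\begin{equation}\label{E-d}
N<d,\qquad\log d\ll L^{12}.
\end{equation}
In the notation of Lemma \ref{L-flow}, define
\begin{equation}\label{E-G}
G(z_1,z_2)=\sum s_az_1^az_2^{j(a)},\quad\text{so that}\quad S^{[t]}(z)=G(e(t\beta)z,e(-t)).
\end{equation}
As $(z,t)$ runs over $\T\times[0,1)$, the point $(e(t\beta)z,e(-t))$ is uniformly distributed on $\T^2$.

\begin{proof}[Proof of Corollary \ref{C-lift}]
Lemma \ref{L-flow} gives $\log M(G)=\log\tau+O(\vartheta)$.
Take an irreducible factor of $G$ vanishing at $(1/\tau,1)$.
If its Newton polygon were a segment, it would be a monomial times $F(z_1^bz_2^c)$, with $F\in\Z[w]$ and $\gcd(b,c)=1$.
As $S$ has just one zero of modulus $1/\tau$, this forces $b=\pm1$, and so $\deg F\ge d$.
On the Newton polygon of $G$ the linear form $(a,j)\mapsto a\beta-j$ varies by at most $2\delta$.
Hence $d\beta\le d\,|b\beta-c|\le2\delta$, contrary to \eqref{E-d}.
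\end{proof}

Now suppose that $B<2\cos(2\pi/7)$.
Then $B^3+B^2-2B-1<0$, so we can fix $\gamma$ with
\begin{equation}\label{E-gamma}
B-1/B<\gamma<1/(B+1).
\end{equation}
Note that $\gamma<1/2$.
We shall deduce a contradiction from \eqref{E-d}.

\subsection{The initial part of $S$}
Let $S_0=\sum_{a<N/2}s_az^a$.
By \eqref{E-beta}, its degree is at most $\delta N<d$.
For $|z|\le1-1/(3\ell)$ we have $|S-S_0|\le\ell e^{-N/(6\ell)}$, while Harnack's inequality for $\log(\ell^2/|E|)$ gives $|E|\ge e^{-\ell^2}$.
So $S_0$ changes sign within $e^{-N/(7\ell)}$ of $1/\tau$, and has a real zero $1/\tau_1$ there.
The algebraic integer $S_0(1/\tau)$ is nonzero, and its conjugates have modulus at most $\ell2^d$.
Thus $|S_0(1/\tau)|\ge(\ell2^d)^{-d}$.
Since $|S_0'|\le d\ell$ on $[0,1]$, we obtain
\begin{equation}\label{E-tau1}
\exp(-O(d^2))\le|\tau-\tau_1|\le e^{-N/(8\ell)}.
\end{equation}

Put $E_0=S_0/(1-\tau_1z)$.
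On the circle $|z|=e^{-\sigma}$ with $\sigma=2\ell^3/N$, Lemma \ref{L-Nazarov} shows that the mean of $\log|S_0|$ is at most $\log\tau+O(\ell e^{-\ell/4})$.
Moving out to $\T$ increases this mean by at most $\sigma\deg S_0\le2\ell^3\delta$.
Hence $0\le\log M(E_0)\ll\ell^3\delta$.
Write
\[
E_0=(b/b_0)\,e^{\varphi},
\]
where $b$ is the finite Blaschke product formed from the zeros of $E_0$ in the open disc, normalised by $b_0=1/M(E_0)$, and $\varphi\in H^2$ has $\varphi(0)=0$.
Both $b$ and $\varphi$ have real coefficients, and
\begin{equation}\label{E-b}
\|b-b_0\|_2^2=1-b_0^2\ll\ell^3\delta,\qquad\|\varphi\|_2\ll\ell.
\end{equation}

We claim that
\begin{equation}\label{E-local}
\sum_m(f_m^2+\varphi_m^2)\|m\beta\|^2\ll\vartheta^2,\qquad\sum_{m\ge N/2}\varphi_m^2\ll\vartheta^2.
\end{equation}
Rotation by $e(\beta)$ changes $\log|1-\tau z|$ and $\log|1-\tau_1z|$ by $O(\ell\delta)$ on $\T$.
So the first bound follows from Lemma \ref{L-flow} with $t=1$, applied to $S$ and to $S_0$, and Parseval's identity.
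For $S_0$ the lemma applies equally with any $\beta'\in[0,\beta]$, giving $\sum\varphi_m^2\|m\beta'\|^2\ll\vartheta^2$.
Averaging over $\beta'$ gives the second bound.

\subsection{A geometric progression}
Define power series
\[
h=f-\varphi,\qquad x=\log\frac{1-\tau_1z}{1-\tau z},\qquad y=\log(b/b_0).
\]
Then $\|h\|_2\ll\ell$ and $h-x-y=\log(S/S_0)$.
As $S/S_0\in\Z[[z]]$, there are integers $c_m$ with
\begin{equation}\label{E-Witt}
f=\varphi+x+y-\sum_mc_m\log(1-z^m),\qquad\tilde h_m=\tilde x_m+\tilde y_m+c_m.
\end{equation}
We have $x_m=\int_{\tau_1}^\tau t^{m-1}\,dt\ne0$, so $x_{m+1}/x_m$ lies between $\tau$ and $\tau_1$.
Let $n$ be the least index with $|x_n|>\gamma$.
By \eqref{E-gamma} and \eqref{E-tau1} we have $|x_n|\le\max(\tau,\tau_1)\gamma<1-\gamma$.
Using also \eqref{E-standing} and \eqref{E-d}, we find that
\begin{equation}\label{E-n}
\|x_n\|>\gamma,\qquad n\ge N/(10\ell),\qquad\log n\ll L^{12},
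\end{equation}
and
\begin{equation}\label{E-x}
\sum_{m\le n}x_m^2\ll\ell,\qquad\sum_{m\le n-N/(20\ell)}|x_m|\le\vartheta.
\end{equation}
The last sum includes all $m\le n/2$, so $|\tilde x_m-x_m|\le\vartheta$ for $m\le n$.

Any further zeros of $S_0$ in the disc could in principle make the $y_m$ large.
The next lemma shows that this does not happen up to the index $n$.

\begin{lemma}\label{L-y}
There is $Y\in H^1$ with $\|Y\|_1\le\vartheta$ and $y\equiv Y\pmod{z^{n+1}}$.
\end{lemma}

\begin{proof}
We prove the statement with $n$ replaced by $m=1,\dots,n$ in turn.
By the previous step, $|y_i|\le\vartheta$ for $i<m$.
For these $i$ we have $|\tilde x_i+\tilde y_i|\le\gamma+\ell\vartheta<1/2$.
Since $c_i\in\Z$, it follows from \eqref{E-Witt} that $|\tilde x_i+\tilde y_i|\le|\tilde h_i|$.
So the polynomial $Y_0=\sum_{i<m}y_iz^i$ satisfies
\[
\|Y_0\|_2\ll(1+\log n)^2\|h\|_2+\sqrt\ell\ll\ell^2.
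\]
Now $b_0y'=b'-(b-b_0)y'$, and $b-b_0$ vanishes at $0$.
Hence
\[
b_0y\equiv(b-b_0)-\int_0^z(b-b_0)Y_0'\pmod{z^{m+1}}.
\]
By Lemma \ref{L-Calderon} and \eqref{E-b}, the right side has $H^1$ norm $O(\ell^2\sqrt{\ell^3\delta})$, which is at most $b_0\vartheta$.
\end{proof}

We now have $\tilde h_m=x_m+c_m+O(\ell\vartheta)$ for $m\le n$.
So $|\tilde h_m|\ge|c_m|/2$ for $m<n$, and $|\tilde h_n|\ge\gamma/2$.
In particular
\begin{equation}\label{E-c}
\sum_{m\le n}|c_m|\ll1+\sum_{m\le n}\tilde h_m^2\ll\ell^3.
\end{equation}
Suppose that $\|m\beta\|>\ell^{-90}$.
For $l\mid m$ we have $\|(m/l)\beta\|>\ell^{-90}/l$, so $h_{m/l}/l\ll\ell^{-10}$ by \eqref{E-local}.
Using this for $l\le\ell^4$, and the Cauchy--Schwarz inequality for $l>\ell^4$, we get $\tilde h_m\ll1/\ell$.
Therefore
\begin{equation}\label{E-small}
\|m\beta\|\le\ell^{-90}\quad\text{if $m=n$, or if $m<n$ and $c_m\ne0$.}
\end{equation}

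\subsection{Restriction to a line}
By \eqref{E-n} and \eqref{E-small}, the integer $j(n)$ nearest to $n\beta$ is positive.
Write $(n,j(n))=k(q,p)$, with $p$ and $q$ coprime and positive.
Then $|q\beta-p|\le\ell^{-90}/k$, and so $q\ge N/2$.
For a power series $\psi$ put $\psi^\flat(w)=\sum_i\psi_{iq}w^i$.
This operation does not increase $H^1$ norms.
We claim that
\begin{equation}\label{E-flat}
f^\flat\equiv\log\Phi+x_nw^k+H\pmod{w^{k+1}},\quad\text{with }\Phi\in1+w\Z[[w]],\ \|H\|_1=o(1).
\end{equation}

To see this, take the terms of \eqref{E-Witt} in turn.
By \eqref{E-local}, \eqref{E-x} and Lemma \ref{L-y}, the series $\varphi^\flat$, $x^\flat-x_nw^k$ and $y^\flat$ can be absorbed in $H$.
The terms $-c_m\log(1-z^m)$ with $q\mid m$ make up $\log\Phi$.
Suppose then that $q\nmid m$ and $c_m\ne0$.
Put $l=q/\gcd(m,q)$ and $i=ml/q$, so that
\[
(\log(1-z^m))^\flat=l^{-1}\log(1-w^i).
\]
This matters only if $i\le k$, and then $m<n$.
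If $l\le\ell^{80}$, then $ml\beta$ is within $\ell^{-10}$ of $l\,j(m)$ by \eqref{E-small}, and is within $\ell^{-90}$ of $ip$.
So $l(m,j(m))=i(q,p)$, which gives $l\mid i$ and hence $q\mid m$, a contradiction.
Thus $l>\ell^{80}$.
By \eqref{E-c}, all these terms together have norm $O(\ell^{-77})$.
This proves \eqref{E-flat}.

Let $U(w)$ be the mean of $\log|G|$ over the circle $\{z_1^qz_2^p=w\}$ in $\T^2$.
By \eqref{E-G}, its Fourier coefficients are
\[
\widehat U(i)=\int_0^1e\bigl(-it(q\beta-p)\bigr)\,\widehat{\log|S^{[t]}|}(iq)\,dt\qquad(i\in\Z).
\]
For $0\le i\le k$ the exponential factor is $1+O(\ell^{-90})$.
So Lemmas \ref{L-Nazarov} and \ref{L-flow}, with Bessel's inequality, give
\[
\sum_{i=0}^k\bigl|\widehat U(i)-\widehat{\log|S|}(iq)\bigr|^2=o(1).
\]
Now $\widehat{\log|S|}(0)=\log\tau$, and $2\,\widehat{\log|S|}(m)=f_m-\tau^{-m}/m$ for $m\ge1$.
It follows that the outer function
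\[
\Omega(w)=\exp\Bigl(\widehat U(0)+2\sum_{i\ge1}\widehat U(i)w^i\Bigr)
\]
has $\Omega(0)=\tau+o(1)$, and that \eqref{E-flat} holds with $\log(\Omega/\Omega(0))$ in place of $f^\flat$.

Finally, extend $w=z_1^qz_2^p$ to a basis $w,w'$ of the group of monomials, and view $G$ as a Laurent polynomial in $w'$.
Its leading coefficient is a power of $w$ times a nonzero $F\in\Z[w]$.
Jensen's formula gives $\log|F|\le U=\log|\Omega|$ almost everywhere on $\T$.
So Lemma \ref{L-near} and \eqref{E-n} yield
\[
\gamma<\|x_n\|\le\tau-1/\tau+o(1)\le B-1/B+o(1).
\]
For large $\ell$ this contradicts \eqref{E-gamma}, and Theorem \ref{T-degree} follows.\qed

\section{Proof of Theorem \ref{T-exponents}}\label{S-exponents}

Call the intervals $[(3/2)^i,(3/2)^{i+1})$, for $i\ge0$, \emph{blocks}.
We show first that few blocks contain exponents of $S$, and then that each of these blocks needs few new generators.

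\subsection{The number of blocks}

\begin{prop}\label{P-blocks}
Only $O(L^4)$ blocks contain an exponent of $S$.
\end{prop}

\begin{proof}
For $s>0$ put $u_s(x)=2L+1-\log|E(e^{-s}e(x))|$.
By \eqref{E-standing} we have $u_s\ge1$, and $u_s$ has mean $2L+1$ on $\R/\Z$.
Let $\mathcal H(s)=\int u_s\log u_s$.
Jensen's inequality and Lemma \ref{L-crude} give
\[
0\le\mathcal H(s)\le(2L+1)\log\frac{\int u_s^2}{2L+1}\ll L^2.
\]
For $s>s'$, the function $u_s$ is an average of the translates $u_{s'}(\cdot+x)$ against a Poisson probability measure $\pi$.
So by Pinsker's inequality
\[
\mathcal H(s')-\mathcal H(s)=\iint u_{s'}(\theta+x)\log\frac{u_{s'}(\theta+x)}{u_s(\theta)}\,d\theta\,d\pi(x)
\ge\int\frac{\|u_{s'}(\cdot+x)-u_s\|_1^2}{2(2L+1)}\,d\pi(x).
\]

Fix $\eta>0$ with $20e(1+B)\sqrt\eta<e^{-6}$.
Take $s=1/N$ and $s'=1/N'$, where now $N=\ell^{8i}$ and $N'=\ell^{24}N$.
Summed over $i\ge0$, the differences $\mathcal H(s')-\mathcal H(s)$ total $O(L^2)$.
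So for all but $O(L^3)$ values of $i$ there is $\zeta$, with $|\zeta|=e^{s'-s}\le e^{-1/(2N)}$, such that $W(z)=E(\zeta z)$ satisfies
\[
\|\log|E/W|\|_1\le\eta.
\]
Here, and in the rest of this proof, norms are taken on $|z|=e^{-1/N'}$.
We show that for such $i$ there is no exponent in $[\ell^8N,\ell^{16}N]$.
Each interval of this form meets $O(L)$ blocks, as does $[1,\ell^8]$, so the proposition will follow.

Let $v$ be the outer function on $|z|<e^{-1/N'}$ with $v(0)>0$ and boundary modulus
\[
|v|=1/\max\bigl(1,\ |E/W|,\ e^{-\ell^3}/|W|\bigr).
\]
Then $-\log v(0)\le\eta+\ell^{-3}\|\log|W|\|_2^2\le2\eta$.
Both $v$ and $vE/W$ are bounded by $1$ and take the value $v(0)$ at $0$.
So each is within $2\sqrt\eta$ of the constant $v(0)$ in the $2$-norm.
Put $n_0=4\ell^3N$ and $n=\ell^3n_0$, and let $W_0$ be $W$ truncated after degree $n_0$.
Then $\|W-W_0\|_2\le\ell^2e^{-2\ell^3}$, and hence
\begin{equation}\label{E-three}
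\|v/W\|_2\le e^{\ell^3},\qquad\|vW_0/W\|_2\le2,\qquad\|v(E-W_0)/W\|_2\le5\sqrt\eta.
\end{equation}

Consider the integer polynomials
\begin{equation}\label{E-list}
z^mS\quad(0\le m<n),\qquad z^m\quad(0\le m\le n+n_0).
\end{equation}
Let $\Delta$ be the square root of the Gram determinant of their products with $v/W$.
Replace $z^m$ by $z^mW_0$ for $m\le n$, and then $z^mS$ by $z^m(1-\tau z)(E-W_0)$.
These changes are unipotent, so they preserve $\Delta$.
Hadamard's inequality and \eqref{E-three} now give
\[
\Delta\le e^{\ell^3n_0}\,2^{n+1}\bigl(5(1+B)\sqrt\eta\bigr)^n<e^{-6n}.
\]
Suppose that the polynomials \eqref{E-list} were linearly independent modulo $z^{N'}$.
Their $\Z$-span would then have a basis whose members vanish at $0$ to distinct orders, all less than $N'$.
Multiply these by $v/W$, and expand in the orthonormal basis $(e^{1/N'}z)^m$.
Each first nonzero coefficient has modulus at least $v(0)/e\ge e^{-2}$.
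There are at most $3n$ polynomials, so a triangular minor gives $\Delta\ge e^{-6n}$, a contradiction.

Hence $AS\equiv A_1\pmod{z^{N'}}$ for some polynomials with $A\ne0$, $\deg A<n$ and $\deg A_1\le2n$.
Let $\nu$ be the least exponent of $A$, and let $a\in(2n,N'-n]$ be an exponent of $S$.
The coefficient of $z^{a+\nu}$ in $AS$ is zero, so $S$ has another exponent in $(a-n,a)$.
As $S$ has at most $\ell$ terms, every exponent up to $N'-n$ is at most $(\ell+2)n<\ell^8N$.
\end{proof}

\subsection{The exponents in one block}
Put $\rho=\ell^{-200}$.

\begin{prop}\label{P-clusters}
There is an integer $r\ll L^2$ with the following property.
Let $n\ge1$, and suppose that $\|\beta\|\le\rho$ and that $\|a\beta\|\le\rho$ for all exponents $a<n$ of $S$.
Then $[n,3n/2)$ does not contain $r$ exponents $a$ for which the points $a\beta\in\R/\Z$ are at mutual distances at least $1/\ell$.
\end{prop}

\begin{proof}
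If $n<\ell^5$, all these points are within $2\ell^5\rho$ of $0$.
So assume that $n\ge\ell^5$, and that there are $r$ such exponents.
Put $g=e^{f/L}$, which is continuous on the closed disc and bounded by $e^2$.
We show that each of the $r$ points accounts for a definite part of $\|g\|_2^2$.

\smallskip
(a) \emph{Projections.}
About each of the $r$ points choose an arc $I$, of radius between $1/(8\ell)$ and $1/(4\ell)$, whose endpoints are at distance at least $\ell^{-3}$ from $a\beta$ for every exponent $a$, including $a=0$.
This is possible because the excluded radii have measure at most $2\ell^{-2}$.
The arcs are disjoint.
If one of them contains $0$, discard it.

Put $J=\ell^{13}$, and let $K_I(x)=\sum_{|j|\le J}k_je(jx)$ be the convolution of the indicator function $1_I$ with the probability density proportional to $\cos^{2J}\pi x$.
Then $|k_j|\le1$, $K_I\ge0$ and $\sum_IK_I\le1$.
The density is at most $(2J+1)\exp(-\pi^2J\|x\|^2)$, so
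\begin{equation}\label{E-K}
|K_I-1_I|\le e^{-2\ell^7}\quad\text{at distance at least $\ell^{-3}/2$ from the endpoints of $I$.}
\end{equation}
Write $z_j=e(j\beta)z$, and define $\Pi_I\psi(z)=\sum k_j\psi(z_j)$.
This operator multiplies $z^m$ by $K_I(m\beta)$, so $\sum_I\|\Pi_Ig\|_2^2\le e^4$.
It is therefore enough to prove that
\begin{equation}\label{E-mass}
\|\Pi_Ig\|_2\ge1/(2BL)\quad\text{for each $I$.}
\end{equation}

Fix $I$.
Let $S_0$ and $S_1$ be the parts of $S$ with exponents in $[0,n)$ and $[n,2n)$, and let $R$ be the part of $S_1$ with $a\beta\in I$.
The least exponent $\nu$ of $R$ is less than $3n/2$.
Put $s=\ell^3/n$.
In (b) and (c) we work on the circle $|z|=e^{-\sigma}$, where $\sigma=s$ or $2s$.
On it $|\tau z|\ge1+1/(2\ell)$.
We write $\kappa=e^{-n\sigma}$, so that $e^{-2\ell^3}\le\kappa\le e^{-\ell^3}$.

\smallskip
(b) \emph{Good points.}
Call $z$ \emph{good} if $|S(z)|$ and $|z^{-\nu}R(z)|$ are at least $e^{-\ell^2}$, and $|f(z_j)-f(z)|\le1/100$ for all $|j|\le J$.
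By Lemma \ref{L-Nazarov} we have $\|\log|S/S_0|\|_2\ll\ell e^{-\ell/4}$.
Also, rotation by $e(\beta)$ changes $\log|1-\tau z|$ by $O(\ell\rho)$.
So Lemma \ref{L-flow}, applied to $S_0$, shows that the real part of $f(z_1)-f(z)$ has $2$-norm $O(\ell^{-24})$.
This function is analytic and vanishes at $0$, so it satisfies the same bound itself.
Hence $\max_j|f(z_j)-f(z)|$ has $2$-norm $O(J\ell^{-24})=O(\ell^{-11})$.
By Chebyshev's inequality and Lemma \ref{L-Nazarov}, the points that are not good have measure $O(\ell^{-22})$.

\smallskip
(c) \emph{The value at a good point.}
We claim that, for good $z$,
\begin{equation}\label{E-good}
\Pi_Ig(z)=(1+o(1))\frac{g(z)R(z)}{L\,S(z)}.
\end{equation}
Put $c=E(z)$, so that $|c|\gg e^{-\ell^2}$.
Define Laurent polynomials in a variable $w$ by
\[
V=-\sum_{i=1}^{\ell^5}(\tau w)^{-i},\qquad X=S_0V/c-1,\qquad Y=S_1V/c.
\]
On our circle $V=1/(1-\tau w)+O(e^{-\ell^4/3})$, and therefore
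\[
E/c-1=X+Y+O(e^{2\ell^2}\kappa^2),\qquad|Y|\le e^{2\ell^2}\kappa.
\]
Since $z$ is good, $|X(z_j)|\le1/10$, and $g(z_j)/g(z)$ is the principal value of $(E(z_j)/c)^{1/L}$.
Let $P(x)$ be the Taylor polynomial of $(1+x)^{1/L}$ of degree $\ell^4$; its coefficients are at most $1$ in modulus.
Then, for $|j|\le J$,
\[
g(z_j)/g(z)=\bigl(P(X)+P'(X)Y\bigr)(z_j)+O(e^{4\ell^2}\kappa^2).
\]

Expand $P(X)+P'(X)VS_1/c$ into monomials without collecting terms.
On our circle their moduli add up to at most $\exp(O(\ell^6))$.
Every exponent $m$ arising from $P(X)$ or from $P'(X)V$ has $\|m\beta\|\le2\ell^9\rho<\ell^{-3}/2$.
So by \eqref{E-K}, up to a total error $O(e^{-\ell^7})$, the operator $\Pi_I$ retains the monomials arising from $P'(X)VR/c$ and removes the rest.
Hence
\[
\Pi_Ig(z)/g(z)=P'(X(z))V(z)R(z)/c+O(e^{5\ell^2}\kappa^2).
\]
Here $X(z)\ll e^{2\ell^2}\kappa$, so $P'(X(z))=(1+o(1))/L$, while $V(z)/c=(1+o(1))/S(z)$.
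The main term thus has modulus at least $e^{-2\ell^2}\kappa^{3/2}$.
It dominates the error, and \eqref{E-good} follows.

\smallskip
(d) \emph{Return to the unit circle.}
For $\sigma\ge0$ let $\Psi(\sigma)$ be the mean on $|z|=e^{-\sigma}$ of
\[
\log\max\bigl(|z^{-\nu}\Pi_Ig(z)|,\ e^{-2\ell^2}\bigr).
\]
This function is subharmonic in the punctured disc, so $\Psi$ is convex.
For $\sigma=s$ or $2s$ it is $O(\ell^3)$ on the whole circle.
At good points it equals $\log|z^{-\nu}gR/(LS)|+o(1)$, by \eqref{E-good}, and this last logarithm has $2$-norm $O(\ell)$.
The means of $\log|g|$ and $\log|S|$ are $0$ and $\log\tau-\sigma$.
So by (b)
\[
\Psi(\sigma)=m(\sigma)-\log(L\tau)+o(1)\qquad(\sigma=s,2s),
\]
where $m(\sigma)$ is the mean of $\log|z^{-\nu}R|$.
As $z^{-\nu}R$ is an integer polynomial with nonzero constant term, $m(s)\ge m(2s)\ge0$.
Hence
\[
\Psi(0)\ge2\Psi(s)-\Psi(2s)\ge-\log(L\tau)-o(1).
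\]
Since $e^{\Psi(0)}\le\|\Pi_Ig\|_2+e^{-2\ell^2}$, with the norm now on $\T$, this proves \eqref{E-mass}.
\end{proof}

\subsection{Completion of the proof}
Say that $(\Lambda,Q,K)$ \emph{serves up to $n$} if $\Lambda[K]$ contains $Q$, and contains $Qa$ for all exponents $a<n$.
Thus $(\{1\},1,1)$ serves up to $1$.
We show how to pass from $n$ to $3n/2$ while increasing $|\Lambda|$ and $\log K$ by $O(L^2)$.
By Proposition \ref{P-blocks} this is needed only $O(L^4)$ times.
So $|\Lambda|$ and $\log K$ remain $O(L^6)$ throughout, and the theorem follows.

Let $(\Lambda,Q,K)$ serve up to $n$.
Put $D=K/\rho$ and $K'=\ell^2D$, and define
\[
W(\beta)=\prod_{\lambda\in\Lambda}\left(\frac{\sin\pi D\lambda\beta}{D\sin\pi\lambda\beta}\right)^{2\ell}.
\]
This is a nonnegative trigonometric polynomial with $W(0)=1$.
It has at most $(2\ell D)^{|\Lambda|}$ frequencies, all in $\Lambda[K']$.
No Fourier coefficient exceeds $\int W$ in modulus, so
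\[
\int W\ge(2\ell D)^{-|\Lambda|}=\exp(-O(L^{12})).
\]
Choose $\beta$ at random with density $W/\int W$.
We have $W(\beta)\le4^{-\ell}$ unless $\|\lambda\beta\|\le1/D$ for all $\lambda\in\Lambda$.
So with probability $1-o(1)$ the point $Q\beta$ satisfies the hypothesis of Proposition \ref{P-clusters}.

With $r$ as in that proposition, put $A=8r$.
Take a maximal set $\mathcal R$ of exponents in $[n,3n/2)$ such that
\[
iQ(a-a')\notin\Lambda[K']\quad\text{for all distinct $a,a'\in\mathcal R$ and $1\le i\le A$}.
\]
We claim that $|\mathcal R|<2r$.
For distinct $a,a'\in\mathcal R$, the Fej\'er kernel $\sum_{|i|<A}(1-|i|/A)e(ix)$, evaluated at $x=Q(a-a')\beta$, has expectation $1$.
It is nonnegative, and at least $A/2$ when $\|x\|<1/\ell$.
So the points $aQ\beta$ and $a'Q\beta$ are closer than $1/\ell$ with probability at most $2/A$.
Among any $2r$ elements of $\mathcal R$, the expected number of such close pairs would be less than $r/2$.
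With probability at least $1/2$ there would be fewer than $r$ close pairs.
Deleting one member of each would leave at least $r$ exponents with no close pair, contrary to Proposition \ref{P-clusters}.
This proves the claim.

By maximality, for every exponent $a\in[n,3n/2)$ there are $a'\in\mathcal R$ and $1\le i\le A$ with $iQ(a-a')\in\Lambda[K']$.
Put $A_1=\operatorname{lcm}(1,\dots,A)=e^{O(r)}$.
Since $A_1Qa=(A_1/i)\,iQ(a-a')+A_1Qa'$, the triple
\[
\bigl(\Lambda\cup Q\mathcal R,\ A_1Q,\ A_1(K'+1)\bigr)
\]
serves up to $3n/2$.
Both $|\Lambda|$ and $\log K$ have increased by $O(L^2)$, as required.\qed

\section{Salem numbers below \texorpdfstring{$2\cos(2\pi/7)$}{2cos(2pi/7)}}

Twelve Salem numbers are known in the range covered by Theorem \ref{T-degree}.
Table \ref{Ta-known} lists them, with data taken from \cite{MS}.
The theorem shows that any further Salem number $\tau\le B$ of degree $d$ has shortness at least $\exp(c(\log d)^{1/12})$, where $c=c(B)>0$.

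\begin{table}[ht]
\caption{The known Salem numbers below $2\cos(2\pi/7)$}\label{Ta-known}
\begin{tabular}{|c|c|c||c|c|c|}\hline
Salem number & Degree & Shortness & Salem number & Degree & Shortness\\ \hline
1.176280818 & 10 & 5 & 1.230391434 & 10 & 5\\
1.188368148 & 18 & 6 & 1.232613549 & 20 & 6\\
1.200026524 & 14 & 5 & 1.235664580 & 22 & 6\\
1.202616744 & 14 & 5 & 1.236317932 & 16 & 5\\
1.216391661 & 10 & 5 & 1.237504821 & 26 & 6\\
1.219720859 & 18 & 6 & 1.240726424 & 12 & 6\\ \hline
\end{tabular}
\end{table}

Our results do not settle Lehmer's Conjecture for all Salem numbers, since no comparable upper bound for the shortness of a small Salem number is known.
Nor does Theorem \ref{T-degree} reach $\theta_0$.
It cannot hold with $B=\theta_0$, because Salem's polynomials $z^n(z^3-z-1)+z^3+z^2-1$ have length $6$ and give Salem numbers of unbounded degree that increase to $\theta_0$ (see \cite{MS}).
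Whether it holds for every $B<\theta_0$ remains open.
The restriction on $B$ enters our proof only through \eqref{E-gamma}.

\end{document}
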